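\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\pun}{\mathsf{pun}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\GF}{\mathbf{GF}\,}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\DP}{\mathsf{D}^{\mathsf{P}}}
\newcommand{\DPtwo}{\mathsf{D}^{\mathsf{P}}_2}
\newcommand{\Stwo}{\Sigma^{\mathsf{P}}_2}
\newcommand{\strong}{\textnormal{\textsc{Strong Implementation}}}
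\newcommand{\optsi}{\textnormal{\textsc{Opt-SI}}}
\newcommand{\exactsi}{\textnormal{\textsc{Exact-SI}}}

\title{Strong Implementation in Concurrent Games:\\ The Number of Players and the Size of the Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{equilibrium design}, a principal subsidises the players of a concurrent mean-payoff game in order to steer them towards a temporal logic specification. A subsidy scheme is a \emph{strong implementation} if the subsidised game has Nash equilibria and all of them satisfy the specification. For GR(1) specifications, Gutierrez, Najib, Perelli and Wooldridge place the existence of such a scheme within a given budget in $\Stwo$. We lower this bound to $\NP$ for every fixed number of players, and show that this is tight. When the number of players is unbounded, we prove $\Stwo$-hardness already for turn-based games with weights $0$ and $1$ and a single B\"uchi condition. We then remove the budget. The least sufficient budget, previously stated to be computable in $\FP^{\Stwo}$, can be doubly exponential. Moreover, Hilbert's tenth problem over $\Q$, which was recently proved undecidable, reduces to the question whether any budget suffices in a two-player game. Thus the optimum budget is computable for one player and for no larger number of players.
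\end{abstract}

\section{Introduction}

A concurrent system whose components pursue their own interests can be modelled as a game, and its likely behaviours as the Nash equilibria of that game. Some of these behaviours may violate the specification of the system. Gutierrez, Najib, Perelli and Wooldridge~\cite{GNPW19} proposed to repair such systems with incentives. In their model of \emph{equilibrium design}, the players maximise mean payoffs, and a principal distributes a budget as additional rewards on states. The most demanding task of the principal is \strong: an equilibrium must exist, and every equilibrium must satisfy the specification.

According to~\cite{GNPW19} and its journal version~\cite{GNPW24}, \strong{} is $\Stwo$-complete for GR(1) specifications. Recognising the least sufficient budget (\exactsi) is stated there to be $\DPtwo$-complete. Computing it (\optsi) is stated to be $\FP^{\Stwo}$-complete for GR(1) and $\mathsf{FPSPACE}$-complete for LTL. In this paper we sharpen the first two statements and refute the last two. We use the same games, strategies and subsidy schemes.

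First, \strong{} is $\NP$-complete for every fixed number $k$ of players. Our nondeterministic algorithm takes time $|\St|^k$ times a polynomial, and a linear dependence of the exponent on $k$ is necessary under a nondeterministic form of the exponential time hypothesis. The $\Stwo$-hardness reduction in~\cite{GNPW19} produces two-player games, so it cannot be correct unless $\NP=\Stwo$. We give a different reduction, with many players. It needs only turn-based games, weights in $\{0,1\}$, and the fixed formula $\GF\goal$.

Second, \optsi{} is not computable once there are two players. Equilibrium outcomes can alternate between several cycles, and excluding the undesirable ones imposes nonlinear constraints on the subsidies. We show that these constraints can express any polynomial equation over $\Q$. With three players the formula $\GF\goal$ is enough. Uncomputability then follows from the recent negative solution of Hilbert's tenth problem over $\Q$~\cite{OAI26,BB26}. Independently of that solution, we show that the optimum budget may have exponentially many digits, even if strategies may use infinite memory. Table~\ref{tab} collects the resulting classification.

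\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\toprule
 & One player & Fixed $k\ge2$ & Unbounded $k$\\
\midrule
\textsc{Strong Impl.} & $\NP$-c.\ (Thm.~\ref{thm:fixed}) & $\NP$-c.\ (Thm.~\ref{thm:fixed}) & $\Stwo$-c.\ (Thm.~\ref{thm:many})\\
\exactsi & $\DP$-c.\ (Thm.~\ref{thm:fixed}) & $\DP$-c.\ (Thm.~\ref{thm:fixed}) & $\DPtwo$-c.\ (Thm.~\ref{thm:many})\\
\optsi & in $\FP^{\NP}$ (Prop.~\ref{prop:one}) & uncomputable (Cor.~\ref{cor:undec}) & uncomputable (Cor.~\ref{cor:undec})\\
\bottomrule
\end{tabular}
\caption{Complexity for GR(1) specifications, by number of players $k$.}
\label{tab}
\end{table}

\section{Preliminaries}

\noindent\textbf{Arenas and games.}
An \emph{arena} has players $1,\dots,k$, a finite set $\St$ of states labelled with atomic propositions, and an initial state $s_0$. At a state $s$, each player $i$ picks an action from a finite non-empty set $\Ac_i(s)$, and the resulting profile $\vec a$ determines the next state $\tr(s,\vec a)$. The arena is \emph{turn-based} if at each state at most one player, its owner, has a choice. It is \emph{uniform} if all the sets $\Ac_i(s)$ are equal. A \emph{game} $\cG$ adds weights $w_i:\St\to\mathbb Z$. A path $\pi=(s_0,\vec a^0),(s_1,\vec a^1),\dots$ gives player $i$ the payoff
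\[
\pay_i(\pi)=\liminf_{n\to\infty}\frac1n\sum_{j<n}w_i(s_j).
\]
An input lists $\tr(s,\vec a)$ for every state and every profile available there. Numbers are written in binary, and $L$ is the length of the input.

\medskip\noindent\textbf{Nash equilibrium.}
As in~\cite{GNPW19}, strategies are deterministic finite-state transducers, of any size, that observe the action profiles. Outcomes are therefore ultimately periodic. A strategy profile is a \emph{Nash equilibrium} if no player gains by changing strategy alone. Every turn-based game has one~\cite{TR97}.

\medskip\noindent\textbf{General Reactivity of rank 1.}
A GR(1) formula is an LTL formula $\bigwedge_l\GF\psi_l\to\bigwedge_r\GF\theta_r$, where $\psi_l$ and $\theta_r$ are propositional and $\mathbf{GF}$ means ``infinitely often''. An ultimately periodic path violates it exactly when its period visits a $\psi_l$-state for every $l$ and, for some $r$, visits no $\theta_r$-state.

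\medskip\noindent\textbf{Vectors.}
Inequalities between vectors, strict or not, are meant in every coordinate. A \emph{combination} is a linear combination with non-negative rational coefficients; it is non-trivial if some coefficient is positive. If $v$ assigns vectors to states and $C$ is a set of states or a closed walk, then $v(C)$ is the sum of $v$ over $C$, with multiplicities. Closed walks have at least one edge.

\section{From Equilibrium Design to Path Finding}

A \emph{subsidy scheme} $\kappa$ assigns a number $\kappa_i(s)\in\mathbb N$ to each player and state, at cost $\cost(\kappa)=\sum_{i,s}\kappa_i(s)$. The game $(\cG,\kappa)$ has weights $w_i+\kappa_i$. We say that $\kappa$ \emph{implements} $\varphi$ if $(\cG,\kappa)$ has a Nash equilibrium and all its equilibrium outcomes satisfy $\varphi$. Let $\opt(\cG,\varphi)$ be the least cost of such a scheme, or $\infty$ if there is none.

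\begin{definition}[\cite{GNPW19}]
Given $\cG$, $\varphi$ and a budget $\beta\in\mathbb N$, \strong{} asks whether $\opt(\cG,\varphi)\le\beta$, and \exactsi{} asks whether $\opt(\cG,\varphi)=\beta$. Given $\cG$ and $\varphi$, \optsi{} asks for $\opt(\cG,\varphi)$.
\end{definition}

Adding a player who has only one action does not change $\opt$. Hence our lower bounds for $k$ players also hold for more players.

In the \emph{punishment game} of player $i$, the other players choose $\vec a_{-i}$ at each step, player $i$ then chooses $a_i$, and the others try to minimise $\pay_i$. This is a zero-sum turn-based mean-payoff game, so both sides have memoryless strategies that are optimal from every state~\cite{EM79}. Let $\pun_i(s)$ be its value at $s$. A \emph{threshold} is a vector $z$ with $z_i\in\{\pun_i(s):s\in\St\}$ for all $i$. A pair $(s,\vec a)$ is \emph{$z$-secure} if $\pun_i(\tr(s,(\vec a_{-i},a_i')))\le z_i$ for all $i$ and all $a'_i\in\Ac_i(s)$. We use the following known characterisation.

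\begin{theorem}[\cite{UW11,GNPW19}]\label{thm:char}
An ultimately periodic path $\pi$ from $s_0$ is the outcome of a Nash equilibrium if and only if, for some threshold $z$, all pairs on $\pi$ are $z$-secure and $\pay_i(\pi)\ge z_i$ for all $i$.
\end{theorem}

Let $G_z$ be the graph of $z$-secure transitions of $(\cG,\kappa)$, with weights $v(s)=w(s)+\kappa(s)-z\in\Q^k$. The periods of equilibrium outcomes are then the closed walks $C$ with $v(C)\ge0$ that are reachable from $s_0$ in some $G_z$. A single linear program over circulations does not detect these walks, because the support of a circulation may be disconnected. We use instead the iteration of Kosaraju and Sullivan~\cite{KS88}; see also~\cite{VCDHRR15}. Proofs that are not in the main text are in the appendix.

\begin{lemma}\label{lem:path}
Given a directed graph with weights $v$ in $\Q^k$, a vertex $s_0$, and vertex sets $F,B_1,\dots,B_m$, one can decide in polynomial time whether some closed walk $C$ reachable from $s_0$ avoids $F$, meets every $B_l$, and has $v(C)\ge0$.
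\end{lemma}

\section{Strong Implementation: Fixed Number of Players}

Although \strong{} quantifies over all equilibria, it is enough to quantify over thresholds. For this we need the exact punishment values, so we certify them from both sides. The procedure is as follows.

\begin{enumerate}
\item Guess $\kappa$ with $\cost(\kappa)\le\beta$. For each $i$, guess memoryless strategies for both sides of the punishment game of $i$ in $(\cG,\kappa)$.
\item Compute what each strategy guarantees from each state, using Karp's cycle mean algorithm~\cite{Karp78}. Reject unless the guarantees of the two sides agree everywhere.
\item For each threshold $z$, decide whether $G_z$ has a reachable closed walk $C$ such that (a) $v(C)\ge0$; and whether it has one such that (b) $v(C)\ge0$ and $C$ violates $\varphi$.
\item Accept if (a) holds for some $z$ and (b) holds for no $z$.
\end{enumerate}

\begin{theorem}\label{thm:fixed}
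\strong{} with GR(1) specifications can be decided in nondeterministic time $|\St|^k\cdot L^{O(1)}$. For every fixed $k\ge1$ it is $\NP$-complete, and \exactsi{} is $\DP$-complete. The same holds for arbitrary conjunctions of GR(1) formulae.
\end{theorem}

\begin{proof}
The guesses have polynomial size. The two guarantees in step~2 bound $\pun_i$ from below and from above, so they equal $\pun_i$ if they agree. They do agree for optimal strategies. There are at most $|\St|^k$ thresholds. Test (a) is an instance of Lemma~\ref{lem:path}. Test (b) takes one instance for each conjunct of $\varphi$ and each $\theta_r$ in it, with $F$ the set of $\theta_r$-states and $B_l$ the set of $\psi_l$-states. Correctness follows from Theorem~\ref{thm:char}. For fixed $k$ this gives membership in $\NP$. It also gives membership of \exactsi{} in $\DP$, since $\opt=\beta$ means that $\beta$ suffices and $\beta-1$ does not.

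For hardness, let $H$ be an undirected graph on $\{1,\dots,n\}$. Take one player, zero weights, and states $d_j,y_j,\bar y_j$ for $1\le j\le n$. From $d_j$ the player moves to $y_j$ or $\bar y_j$, and from there to $d_{j+1}$, cyclically. Let $\varphi=\bigwedge_{\{i,j\}\in H}\GF(y_i\vee y_j)$. Equilibrium outcomes are the optimal ultimately periodic paths.

If $U$ is a vertex cover, pay $1$ at $y_j$ for each $j\in U$. Every optimal period then visits all these states, so the scheme implements $\varphi$. Conversely, let $\kappa$ implement $\varphi$, and put $U=\{j:\kappa(y_j)>\kappa(\bar y_j)\}$. Choosing $y_j$ exactly for $j\in U$ is optimal. So $U$ is a vertex cover, and $|U|\le\cost(\kappa)$. Thus $\opt$ is the vertex cover number of $H$. Bounding this number from above is $\NP$-hard, and recognising it is $\DP$-hard, being equivalent to \textsc{Exact Clique}~\cite{PY84}.
\end{proof}

A uniform arena with at least two actions has $k\le\log_2L$. On uniform arenas the problem is therefore solvable in nondeterministic time $2^{O(\log^2L)}$, for any number of players. Neither exponent is likely to be improvable.

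\begin{proposition}\label{prop:tight}
Suppose that \strong{} with specification $\GF\goal$ can be decided on uniform arenas in nondeterministic time $L^{o(k)}$ or $2^{o(\log^2L)}$. Then unsatisfiability of 3-CNF formulae with $m$ variables can be decided in nondeterministic time $2^{o(m)}$.
\end{proposition}

\section{Strong Implementation: Arbitrary Number of Players}

A turn-based arena can have many players and still have a small description. We now show that this raises the complexity to $\Stwo$. As in the SAT reductions of Ummels and Wojtczak~\cite{UW11}, we use players who can leave the game when an inconsistent choice harms them. The additional difficulty is to control \emph{every} scheme within the budget, including those that encode no truth assignment.

\begin{theorem}\label{thm:many}
With an unbounded number of players and (conjunctions of) GR(1) specifications, \strong{} is $\Stwo$-complete and \exactsi{} is $\DPtwo$-complete. Hardness holds for turn-based games with weights in $\{0,1\}$ and the specification $\GF\goal$.
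\end{theorem}

\begin{proof}
For membership, run the procedure above, choosing $z$ existentially for (a) and universally for (b).

For hardness, take a list of sentences $\exists X\,\forall Y\,\neg\chi$ over disjoint variables, each $\chi$ being in CNF with non-empty clauses. We may assume that each $\chi$ contains a clause $x\vee\neg x$ with $x\in X$. Let $n$ be the total number of existential variables and $f$ the number of false sentences. We build a game with
\begin{equation}\label{eq:opt}
\opt(\cG,\GF\goal)=n+f.
\end{equation}
A list of one sentence, with $\beta=n$, then gives $\Stwo$-hardness. For a list made of two copies of $\Phi$ and one of $\Phi'$, we have $\opt=n+1$ exactly when $\Phi$ is true and $\Phi'$ is false. This gives $\DPtwo$-hardness.

\emph{The game.} There is a player $0$ and a player for each literal. A \emph{track} is a sequence of clauses. Each $\chi$ is a track, and so is the pair of unit clauses $(x),(\neg x)$ for each existential $x$. At the initial state, player $0$ selects a track. For each of its clauses in turn, player $0$ selects a literal $\ell$ of the clause, and the play enters a \emph{gate}. This is a state for that occurrence of $\ell$, owned by player $\ell$. The owner either continues or exits to a sink, which is the only state labelled $\goal$. After the last clause the play returns to the initial state. We call such a tour a \emph{round}.

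Let $B=2n$, and let $M$ bound the length of a round. Player $0$ has weight $B$ everywhere except at the sink. A universal literal $\ell$ has weight $B$ at the sink, $2BM$ at its own gates, and $-2BM$ at the gates of $\neg\ell$. All other weights are $0$.

A round is \emph{consistent} if it does not contain gates of two complementary universal literals. A set $A$ of existential literals is \emph{blocking} if every consistent round contains a gate of a member of $A$. The set of all $B$ existential literals is blocking. We claim that $\opt$ is the least size of a blocking set.

Given a blocking set $A$, pay each of its members $1$ at the sink. An equilibrium exists because the game is turn-based. Suppose that an equilibrium outcome avoids the sink. It contains no gate of a member of $A$, who would gain $1$ by exiting. It does not contain gates of two complementary universal literals either, since their payoffs sum to $0$ and each could obtain $B$ by exiting. Its first round is thus consistent and avoids $A$, a contradiction. So $\opt\le|A|$, and in particular $\opt\le B$.

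Conversely, let $\kappa$ be an optimal scheme, and let $A$ be the set of existential literals that are subsidised at the sink. Suppose that a consistent round avoids $A$. Let the players repeat it forever, with the instruction that after any deviation every gate owner exits. This is an equilibrium:
\begin{itemize}
\item Player $0$ receives at least $B$, and at most $\cost(\kappa)\le B$ after deviating.
\item An existential literal with a gate on the round receives at least $0$, and $0$ by exiting.
\item A universal literal with a gate on the round receives at least $2B$, by consistency, and at most $B+\cost(\kappa)\le2B$ by exiting.
\end{itemize}
No other player gets to move. The outcome violates $\GF\goal$, a contradiction. Hence $A$ is blocking, and $|A|\le\cost(\kappa)$ proves the claim.

The tracks $(x),(\neg x)$ force a blocking set to contain a literal of each existential variable. Consider one sentence, and a set with exactly one literal for each $x\in X$. Read it as the set of false literals of an assignment. It blocks the track $\chi$ if and only if no assignment to $Y$ then satisfies $\chi$. So $|X|$ literals suffice for this sentence exactly when it is true. Because of the clause $x\vee\neg x$, some set of $|X|+1$ literals always suffices. This proves~\eqref{eq:opt}.

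\emph{Weights $0$ and $1$.} Add a constant so that all weights lie in $[0,W]$, with $W$ polynomial. Replace each state $s$ by a chain of $W$ states with the same label, making the choice at the last one. Give player $i$ weight $1$ on the first $w_i(s)$ states of the chain and $0$ on the rest. Summing subsidies along chains maps the schemes of the new game onto those of the old game, and preserves cost. Payoffs under corresponding schemes differ exactly by the factor $W$. Hence the equilibria correspond, and $\opt$ is unchanged.
\end{proof}

\section{Optimality of Solutions}

The algorithms for \optsi{} in~\cite{GNPW19} search the budgets up to a bound with polynomially many digits. That bound is argued for weak implementation, where one good equilibrium is enough, and is then reused for strong implementation. With one player, a bound of this kind does hold.

\begin{proposition}\label{prop:one}
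In one-player games, $\opt(\cG,\varphi)$ is either infinite or at most $2^{L^{O(1)}}$. Hence one-player \optsi{} with GR(1) specifications is in $\FP^{\NP}$.
\end{proposition}

With more players it fails. The subsidies of two players form a vector in the plane at each state, and we shall make these vectors perform arithmetic.

\subsection{From Equations to Configurations}

A \emph{configuration} consists of a finite set $P$ of \emph{points}, including $O,E,F$, and a list of \emph{constraints} $pq\parallel rs$ with $p\ne q$ and $r\ne s$. For a map $h:P\to\Q^2$, not necessarily injective, write $h(pq)=h(q)-h(p)$. We call $h$ a \emph{realisation} if $h(OE)$ and $h(OF)$ are linearly independent, while $h(pq)$ and $h(rs)$ are linearly dependent for each constraint. A realisation is \emph{tilted} if it is integer-valued, $h(O)=0$, and:
\begin{enumerate}
\item[(i)] every non-zero $h(pq)$ has one positive and one negative coordinate, and $h(pq)\ne0$ whenever $pq$ occurs in a constraint;
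\item[(ii)] $a\,h(OE)+b\,h(OF)\ge0$ holds only if $a=b=0$ or $a,b<0$.
\end{enumerate}
The next lemma is an affine form of von Staudt's classical construction (compare~\cite{Stu87}), followed by a change of coordinates.

\begin{lemma}\label{lem:conf}
From an integer polynomial $R$ one can compute a configuration with the following properties. If it has a realisation, then $R$ has a rational zero. If $R$ has a rational zero, then it has a tilted realisation.
\end{lemma}

\subsection{Optimality with Three Players}

Let $P$ be a set of at least two points. A \emph{gadget} is a list of ordered pairs of distinct points, declared either \emph{open} or \emph{closed}. Under a map $h:P\to\Q^2$, its vectors are the $h(pq)$ for the listed pairs. The map \emph{passes} an open gadget if no non-trivial combination of its vectors is $\ge0$. It passes a closed gadget if none of its vectors is $\ge0$ and no combination of them is $>0$.

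From a family of gadgets we build a three-player game with zero weights. Each entry $pq$ of each gadget gives a fresh state of \emph{type} $pq$. We add one spare state of each type $pq$ with $p\neq q$, a \emph{connector} for each closed gadget, the initial state $s_0$, and a sink labelled $\goal$. There are two kinds of edges.
\begin{itemize}
\item \emph{Agreed edges.} The states of an open gadget form a complete graph with self-loops. In a closed gadget, each typed state has a self-loop and edges to and from the connector. There is an edge from $s_0$ to every state of every gadget.
\item \emph{Fallback edges.} These lead from each state of type $pq$ to each state of a type $qr$, and from $s_0$ and the connectors to all typed states. They make the typed states strongly connected.
\end{itemize}
Outside the sink, players $1$ and $2$ each name a state or \emph{refuse}, while player $3$ names a fallback successor or the sink. If players $1$ and $2$ name the same agreed successor, the play moves there. Otherwise it follows the choice of player $3$.

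\begin{lemma}\label{lem:gadget}
Some scheme implements $\GF\goal$ in this game if and only if some $h:P\to\Q^2$ passes all gadgets. If $\kappa$ is such a scheme, then $h$ can be chosen with integer coordinates of absolute value at most $|P|\cdot|\St|\cdot\cost(\kappa)$. If all gadgets are open, the same holds when strategies may use infinite memory.
\end{lemma}

\begin{proof}
Let $h$ pass all gadgets; by scaling, it is integer-valued. Put $v(s)=h(pq)$ on states of type $pq$, $v(s)=(-1,-1)$ on connectors, and $v(s)=0$ elsewhere. Pay players $1$ and $2$ according to $v$, plus a constant that makes the subsidies non-negative. This constant has no strategic effect, and we ignore it. Pay player $3$ one unit at the sink.

There is an equilibrium in which players $1$ and $2$ refuse and player $3$ moves to the sink. Suppose that some equilibrium outcome avoids the sink. It uses agreed edges at every step, since otherwise player $3$ would gain by naming the sink. So it stays in one gadget after the first step. Each of players $1$ and $2$ can obtain $0$ by always refusing, because $v$ telescopes along fallback edges. The period $C$ therefore has $v(C)\ge0$. In an open gadget this is impossible. In a closed gadget, either $C$ stays at one state, whose vector is then $\ge0$, or $C$ visits the connector, and its other states give a combination $>0$. Both cases are impossible. With infinite memory and an open gadget, a limit point of the state frequencies gives a convex combination $\ge0$. It can be taken rational, since it solves a rational linear system, and the contradiction is the same.

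Conversely, let $\kappa$ implement $\GF\goal$. For $i=1,2$, let $z_i$ be the least mean of $\kappa_i$ on a fallback cycle, and put $v_i=\kappa_i-z_i$. View each state of type $pq$ as an arc from $p$ to $q$. Cycles of this multigraph are fallback cycles, so none has negative $v_i$-weight. Let $h_i$ be the shortest-path distance from a fixed point. Then $h(pq)\le v(s)$ for every state $s$ of type $pq$.

Suppose that $h$ fails a gadget. Then some closed walk $C$ of agreed edges has $v(C)\ge0$. For a combination $>0$ in a closed gadget, take the self-loops often enough to outweigh a bounded number of connecting steps; the other cases are immediate. Let players $1$ and $2$ go to $C$ and repeat it, and let player $3$ never name the sink. If player $i\in\{1,2\}$ deviates, the other refuses forever, and player $3$ steers to a cycle of mean $z_i$. Player $3$ alone cannot change the play. This is an equilibrium, even against infinite memory, and it avoids the sink, a contradiction.

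Finally, $0\le z_i\le\cost(\kappa)$, so $|h_i|\le|P|\cdot\cost(\kappa)$. Multiply $h_i$ by the denominator of $z_i$, which is at most $|\St|$. This makes $h$ integer-valued and does not affect the gadgets it passes.
\end{proof}

\begin{theorem}\label{thm:three}
From an integer polynomial $R$ one can compute a three-player game $\cG$ with zero weights such that $\opt(\cG,\GF\goal)<\infty$ if and only if $R$ has a rational zero.
\end{theorem}

\begin{proof}
Take the configuration of Lemma~\ref{lem:conf}. Use a closed gadget $(pq,qp,rs,sr)$ for each constraint $pq\parallel rs$, and the open gadgets $(OE,OF)$ and $(OE,FO)$. A tilted realisation passes the closed gadgets by (i) and the open ones by (ii). Conversely, any $h$ that passes all gadgets is a realisation. Indeed, if $h(pq)$ and $h(rs)$ were independent, then $(1,1)$ would be a combination in their closed gadget. If $h(OE)$ and $h(OF)$ were dependent, then $0$ would be a non-trivial combination in one of the open gadgets. Now apply Lemma~\ref{lem:gadget}.
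\end{proof}

Open gadgets alone already force budgets that are too long to be written in polynomial time. The next result thus rules out membership of \optsi{} in $\FP^{\Stwo}$ unconditionally.

\begin{theorem}\label{thm:double}
There are three-player games $\cG_n$, of size polynomial in $n$, with $2^{2^{\Omega(n)}}\le\opt(\cG_n,\GF\goal)<\infty$. This holds both for finite-state strategies and for strategies with infinite memory.
\end{theorem}

\subsection{Optimality with Two Players}

Above, the third player can punish along any fallback cycle, and this is what produces the map $h$. In the two-player construction there is a single punishment cycle, which gives only one linear equation. The specification has to force all the others.

\begin{theorem}\label{thm:two}
From an integer polynomial $R$ one can compute a two-player game $\cG$ with zero weights and a GR(1) formula $\varphi$ such that $\opt(\cG,\varphi)<\infty$ if and only if $R$ has a rational zero.
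\end{theorem}

\begin{proof}
Take the configuration of Lemma~\ref{lem:conf}. Add six points, so that there are three disjoint \emph{frames} $(O_j,E_j,F_j)$, the first being $(O,E,F)$.

\medskip\noindent\emph{The arena.}
Each ordered pair $pq$ of distinct points gives a \emph{negative} state $pq^-$ located at $p$ and a \emph{positive} state $pq^+$ located at $q$. Let $D$ be the set of these states. There is one more state $c$, which is initial. Edges lead
\begin{itemize}
\item from every negative state to every positive state;
\item from every positive state to every negative state at the same point;
\item from $pq^+$ to $pq^-$ (the \emph{chord} of $pq$);
\item from $c$ to every state of $D$, and back.
\end{itemize}
A \emph{link} consists of a positive and a negative state at the same point. A \emph{probe} is a set $\Pi_{pq}=\{pq^+,pq^-\}$. Any sequence of links and probes, each traversed from its positive to its negative state, is a closed walk.

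Each point carries equally many positive and negative states. Hence every link belongs to a partition of $D$ into links. One such partition gives a cycle that visits each state of $D$ once. Let $d(s)$ be the successor of $s$ on this cycle, and choose $d(c)\in D$ arbitrarily. At a state $s$, both players name a state. If they name the same $t$ and $(s,t)$ is an edge, the play moves to $t$. Otherwise it moves to $d(s)$.

Either player can enforce $d(s)$ by naming it. So, under any scheme $\kappa$, all punishment values of player $i$ equal the mean $z_i$ of $\kappa_i$ over $D$. Put $v=\kappa-z$, so that $v(D)=0$. By Theorem~\ref{thm:char}, the periods of equilibrium outcomes are exactly the closed walks $C$ with $v(C)\ge0$. In particular, an equilibrium exists.

\medskip\noindent\emph{The specification.}
A \emph{test} is a pair $(T,t)$ of one of four kinds:
\begin{enumerate}
\item $(A\cup B\cup\{c\},\,c)$, for any links $A$ and $B$;
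\item $(\Pi\cup\Pi'\cup\{c\},\,c)$, for a constraint $pq\parallel rs$, with $\Pi\in\{\Pi_{pq},\Pi_{qp}\}$ and $\Pi'\in\{\Pi_{rs},\Pi_{sr}\}$;
\item $(\Pi_{pq}\cup A,\,pq^+)$, for $p\ne q$ in one frame and a link $A$ located outside that frame;
\item $(\Pi_{oq}\cup\Pi_{or}\cup\Pi_{ro},\,oq^+)$, for $o=O_j$ and $\{q,r\}=\{E_j,F_j\}$.
\end{enumerate}
Let $[S]$ be a proposition that holds exactly on the states in $S$, and put
\[
\varphi=\bigwedge_{(T,t)}\GF\neg[T\setminus\{t\}]\ \to\ \bigwedge_{(T,t)}\GF\neg[T].
\]
A period violates $\varphi$ exactly when its set of states is contained in some $T$ and in no $T'\setminus\{t'\}$.

We check that no $T$ is contained in any $T'\setminus\{t'\}$. The latter sets omit $c$ and have at most five elements, which settles the case where $T$ is of kind 1, 2 or 4. A set $T$ of kind 3 has four states, is located at three points, and is not a union of probes. But $T'\setminus\{t'\}$ is located at no more than two points (kinds 1 and 4), or is a union of at most two probes (kind 2), or has three states (kind 3). Therefore every period whose set of states is exactly some $T$ violates $\varphi$.

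\medskip\noindent\emph{From a scheme to a realisation.}
Let $\kappa$ implement $\varphi$. The $v$-weights of the links and probes that define a test have two properties.
\begin{enumerate}
\item[(a)] No combination of them equals $(1,1)$.
\item[(b)] For kinds 3 and 4, no combination of them with all coefficients positive equals $0$.
\end{enumerate}
Otherwise there would be a closed walk of weight $\ge0$ whose set of states is $T$. For (b), clear denominators to obtain it. For (a), take a large integer multiple of the combination, and add one visit to each defining link and probe, and to $c$ if $c\in T$.

Let $Z\subseteq\Q^2$ be the set of combinations of the vectors $v(A)$, over all links $A$. We show that $Z=\{0\}$. Every link belongs to a partition of $D$ into links, and $v(D)=0$. Hence $-v(A)\in Z$ for each link $A$, and $Z$ is a linear subspace. By Carath\'eodory's theorem, each element of $Z$ is a combination of two link vectors. So (a), for tests of kind 1, gives $(1,1)\notin Z$.

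Suppose that $Z$ is a line. Choose links $A_+$ and $A_-$ whose vectors span its two rays, and a frame that contains neither of their locations. For $p\neq q$ in that frame, we can write
\[
v(\Pi_{pq})+\alpha_{pq}\,v(A)=\theta_{pq}\,(1,1),\qquad \alpha_{pq}\ge0,\quad A\in\{A_+,A_-\}.
\]
By (a) for kind 3, we have $\theta_{pq}\le0$. The set $\Pi_{pq}\cup\Pi_{qp}$ is a disjoint union of two links, so its weight lies in $Z$, and $\theta_{pq}+\theta_{qp}=0$. Thus $\theta_{pq}=0$. Now (b) for kind 3 gives $\alpha_{pq}=0$. So every probe of this frame has weight $0$, contrary to (b) for kind 4.

Hence all links have weight $0$. It follows that the positive states at a point $p$ have a common vector $h(p)$, and the negative ones have vector $-h(p)$. Then $v(\Pi_{pq})=h(pq)$. By (a) for kind 2, the two vectors of each constraint are dependent. By (b) for kind 4, neither of $h(OE)$ and $h(OF)$ is a multiple of the other. So $h$ is a realisation, and $R$ has a rational zero.

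\medskip\noindent\emph{From a realisation to a scheme.}
If $R$ has a rational zero, take a tilted realisation $h$. Extend it by placing the second and third frames on the first. Let $M$ be an integer larger than every coordinate of every $h(pq)$. Let $v$ equal $h(p)$ on the positive states at $p$, $-h(p)$ on the negative states at $p$, and $(-M,-M)$ on $c$. Then $v(D)=0$, so adding a large constant to $v$ gives a scheme $\kappa$ with $\kappa-z=v$.

Give a positive state at $p$ the entry value $0$ and the exit value $h(p)$. Give a negative state at $p$ the entry value $h(p)$ and the exit value $0$. On $D$, the vector $v$ is the exit value minus the entry value, so its sum along a closed walk telescopes. What remains is $h(pq)$ for each use of the chord of $pq$, and one term for each visit to $c$. Since $h(O)=0$, each term of the latter kind has the form $h(q)-h(p)-(M,M)$, and is $<0$.

Let $(T,t)$ be a test, and let $C$ be a closed walk in $T$ that visits $t$. We show that $v(C)\not\ge0$.
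\begin{itemize}
\item For kinds 1 and 2, the vectors of all chords in $T$ are multiples of one $h(pq)$. By (i), their contribution is zero or has a negative coordinate. The visits to $c$ contribute a vector $<0$.
\item For kind 3, the walk can leave $t$ only by its chord, and $T$ contains no other chord. So $v(C)$ is a positive multiple of $h(pq)\ne0$, and (i) applies.
\item For kind 4, the walk can again leave $t$ only by its chord. So $v(C)=a\,h(oq)+b\,h(or)$ with $a\ge1$, and (ii) applies.
\end{itemize}
Thus an equilibrium period that lies in $T$ lies in $T\setminus\{t\}$. No equilibrium outcome violates $\varphi$, and $\kappa$ implements $\varphi$.
\end{proof}

No algorithm decides whether a given integer polynomial, in any number of variables, has a rational zero. This was proved in the preprint~\cite{OAI26}. It also follows from the Diophantine definition of $\mathbb Z$ in $\Q$ in the preprint of Bhargava and Burungale~\cite{BB26}. The next corollary is the only result that depends on it.

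\begin{corollary}\label{cor:undec}
Fix $k\ge2$. For $k$-player games with GR(1) specifications, and hence also with LTL specifications, it is undecidable whether $\opt(\cG,\varphi)<\infty$. No computable function of $L$ bounds the finite values of $\opt$. Even under the promise that $\opt$ is finite, \optsi{} cannot be solved within any computable bound on time or space. For $k\ge3$, all this holds for the fixed specification $\GF\goal$.
\end{corollary}

\begin{proof}
Undecidability follows from Theorems~\ref{thm:three} and~\ref{thm:two}. Given a computable bound on the finite optima, we could decide finiteness by applying Theorem~\ref{thm:fixed} with that bound as the budget. A computable bound on the time or space of an algorithm for the promise problem would give a computable bound on its output.
\end{proof}

\section{Conclusions \& Related and Future Work}

\paragraph{Strong implementation vs.\ equilibrium checking.}
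The use of thresholds to reduce questions about mean-payoff equilibria to path problems is due to Ummels and Wojtczak~\cite{UW11}, and was brought to equilibrium design in~\cite{GNPW19}. Theorems~\ref{thm:fixed} and~\ref{thm:many} show that the choice of a threshold is the only source of the second quantifier in $\Stwo$. With a fixed number of players, controlling all equilibria has the same $\NP$ upper bound that~\cite{GNPW19} gives for creating one good equilibrium.

\paragraph{Subsidy schemes vs.\ other incentives.}
Later work has added social welfare constraints~\cite{GNPW24}, studied taxation of players with temporal logic goals~\cite{HGW23}, and used history-dependent rewards to improve a mean payoff of the principal~\cite{NP24}. Our results concern the original model, in which a scheme is just a table of integers. Each table can be checked effectively; the difficulty lies entirely in the size of its entries.

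\paragraph{Equilibrium design vs.\ Diophantine problems.}
Sturmfels~\cite{Stu87} related rational realisations of point configurations to Hilbert's tenth problem over $\Q$. Velner~\cite{Vel14} related the same problem to finite-memory strategy synthesis in zero-sum games with robust multidimensional mean-payoff objectives. In Velner's setting the weights are given and a strategy is sought. In ours the weights are the unknowns, and the equations arise from the absence of undesirable equilibria.

\paragraph{Future work.}
We have not determined whether finiteness of the optimum is decidable for turn-based games, or for two players and the formula $\GF\goal$. Theorems~\ref{thm:three} and~\ref{thm:two} use the finite memory of strategies, whereas Theorem~\ref{thm:double} does not; we leave the exact complexity with infinite memory open. Finally, the algorithms in~\cite{GNPW19} for uniqueness of an optimal strong implementation start by computing the optimum, so that problem needs a new analysis.

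\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Delete the vertices that are unreachable from $s_0$, and then those in $F$. Give each edge the weight of its source. Call an edge $e$ \emph{useful} if it lies in a strongly connected component that carries a circulation $x\ge0$ with $x_e\ge1$ and total weight $\ge0$. This is a linear program. Delete the edges that are not useful, recompute the components, and repeat until nothing changes. Every iteration but the last deletes an edge.

A closed walk of the required kind never loses an edge, since its edge counts form such a circulation. Conversely, take a final component that has an edge. Add up the circulations of all its edges and clear denominators. The result is an integer circulation of weight $\ge0$ that is positive on every edge of the component. An Euler tour turns it into a closed walk through all vertices of the component. So the answer is positive exactly when such a component meets every $B_l$.
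\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $\chi$ be a 3-CNF formula with $m$ variables and $O(m^3)$ clauses. Put $r=\lceil\sqrt m\rceil$ and, after padding, split the variables into $r$ blocks of size $r$. Identify the assignments to a block with the integers $0\le a<2^r$. The players are $0$ and, for each block $b$, two players $b^+$ and $b^-$.

The following round is repeated forever. For each clause, player $0$ picks a pair $(b,a)$ such that assigning $a$ to block $b$ satisfies the clause. Player $b^+$ may then exit to a sink where its weight is $a$. Next, player $b^-$ may exit to a sink where its weight is $-a$. After the last clause, player $0$ picks a number $a$ for each block $b$, and the play passes through a state of weight $\ell a$ for $b^+$ and $-\ell a$ for $b^-$. Here $\ell$ is the length of a round. We implement the choices by complete binary trees, repeating options if necessary, so that all rounds have the same length. All other weights are $0$, the sinks are labelled $\goal$, and $\beta=0$.

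The game is turn-based, so it has an equilibrium. If $(a_b)_b$ satisfies $\chi$, let player $0$ always choose according to it, and let nobody exit. Player $b^\pm$ receives $\pm a_b$, which is also what exiting would give. This is an equilibrium that avoids the sinks. Conversely, on an equilibrium outcome that avoids the sinks, players $b^\pm$ receive opposite payoffs $\pm y_b$. Each pair $(b,a)$ picked for a clause satisfies $a\le y_b$ and $-a\le-y_b$. So all picks for block $b$ coincide, and together the picks satisfy $\chi$. Hence the instance is positive if and only if $\chi$ is unsatisfiable.

Make the arena uniform by giving every player two actions at every state and ignoring the irrelevant ones. By Theorem~\ref{thm:char}, the state sequences of equilibrium outcomes do not change. There are $2^{O(r)}$ states and $k=2r+1$ players, so $L=2^{O(r)}$. Both assumed running times are then $2^{o(r^2)}=2^{o(m)}$.
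\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Discard the unreachable states. Let $\kappa$ implement $\varphi$, put $u=w+\kappa$, and let $z$ be the largest cycle mean of $u$. The equilibrium outcomes are the ultimately periodic paths of mean $z$. Since $u-z$ has no positive cycle, there is $h:\St\to\Q$ with $u(s)-z+h(t)-h(s)\le0$ on every edge $(s,t)$. A closed walk has mean $z$ exactly when all its edges are \emph{tight}, that is, satisfy this with equality.

Consider the linear system in unknowns $u',h'$ that requires $u'(s)+h'(t)-h'(s)$ to be $0$ on tight edges and at most $-1$ on the others. A multiple of $(u-z,h)$ solves it. Its coefficients lie in $\{-1,0,1\}$, so it has a rational solution of polynomial bit size. Clearing denominators gives an integer solution of polynomial bit size. The weights $u'$ have the same optimal closed walks as $u$. Therefore $u'-w-\min_s(u'(s)-w(s))$ is a scheme that implements $\varphi$, at cost $2^{L^{O(1)}}$. Binary search up to this bound, with Theorem~\ref{thm:fixed} as the oracle, finds $\opt$ or shows that it is infinite.
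\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
Replace each unknown of $R$ by a difference of two unknowns. Rewrite $R=0$ as $R_1+1=R_2+1$, where $R_1$ and $R_2$ have non-negative coefficients. Name the intermediate results in the evaluation of both sides, using one name for the two final results. This gives a system of equations of the forms $x=1$, $x+y=z$ and $xy=z$. A rational solution yields a zero of $R$, and a rational zero of $R$ yields a solution in positive rationals.

For each unknown $x$, introduce points $X_x,Y_x$ and the constraints
\[
OX_x\parallel OE,\qquad OY_x\parallel OF,\qquad X_xY_x\parallel EF.
\]
In affine coordinates with $O=(0,0)$, $E=(1,0)$ and $F=(0,1)$, they say that $X_x=(x,0)$ and $Y_x=(0,x)$ for a rational number, which we also call $x$. Computing determinants shows that:
\begin{itemize}
\item $x=1$ is expressed by $X_xF\parallel EF$;
\item $xy=z$ is expressed by $EY_y\parallel X_xY_z$;
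\item $x+y=z$ is expressed, with a fresh point $W$, by $X_xW\parallel OF$, $Y_yW\parallel OE$ and $WX_z\parallel EF$. The first two of these say that $W=(x,y)$.
\end{itemize}
So every realisation yields a solution. Conversely, a positive solution yields a realisation $g$, in the above coordinates, in which all vectors that occur in constraints are non-zero.

It remains to tilt $g$. Choose a rational $\gamma>0$ such that $(\gamma,1)$ is parallel to no non-zero $g(pq)$. For a rational $\varepsilon>0$, define the invertible linear map
\[
\Lambda(a,b)=\bigl(a-\gamma b-\varepsilon(a+b),\ -(a-\gamma b)-\varepsilon(a+b)\bigr).
\]
We have $\Lambda(a,b)\ge0$ if and only if $|a-\gamma b|\le-\varepsilon(a+b)$. As $\varepsilon\to0$, this cone shrinks to the ray through $-(\gamma,1)$. For small $\varepsilon$, its non-zero elements have two negative coordinates, and it contains none of the non-zero vectors $\pm g(pq)$. These two facts give (ii) and (i) for $\Lambda\circ g$. Finally, clear denominators.
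\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Goodman, Pollack and Sturmfels~\cite{GPS89} proved that there are sets of $n$ points in the plane, no three collinear, with the following property. Any $n$ integer points whose corresponding triples have the same orientations include a coordinate of absolute value $2^{2^{\Omega(n)}}$. Perturb such a set so that it is rational and its connecting lines are non-vertical and pairwise non-parallel. Then shear it so that all these lines have negative slope. Neither step changes an orientation. Call the result $g:P\to\Q^2$.

Take all open gadgets $(pq,rs)$ with $\{p,q\}\ne\{r,s\}$ that $g$ passes. Let $\cG_n$ be the corresponding game. It has polynomial size, and its optimum is finite by Lemma~\ref{lem:gadget}.

Let $h$ be any map that passes these gadgets. Fix $\{p,q\}\ne\{r,s\}$, and put $x=h(pq)$, $y=h(rs)$ and $e=(1,1)$. The lines spanned by $g(pq)$ and $g(rs)$ meet the non-negative quadrant only in $0$. So exactly three of the four gadgets obtained by orienting the two pairs are in our family. A linear dependence between $x$ and $y$ would make $h$ fail two opposite gadgets among these four. Hence $x$ and $y$ are independent, and
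\[
e=\frac{\det(e,y)}{\det(x,y)}\,x-\frac{\det(e,x)}{\det(x,y)}\,y.
\]
Since $h$ passes the three gadgets, both coefficients are non-zero and have the signs of the fourth gadget. The same is true for $g$. So, when $g$ is replaced by $h$, the three determinants either all keep their signs or all change them.

This holds for every two distinct pairs. Hence the determinants $\det(e,\cdot)$ all behave in the same way, and therefore so do all the determinants $\det(x,y)$. Up to a reflection, $h$ thus gives every triple the same orientation as $g$. If $\kappa$ implements $\GF\goal$, the integer map of Lemma~\ref{lem:gadget} shows that $n\cdot|\St|\cdot\cost(\kappa)\ge2^{2^{\Omega(n)}}$. All gadgets are open, so the argument applies to both models of strategies.
\end{proof}

\end{document}
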